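\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cxx}{(\underline{CX},\underline{X})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZK}{\mathcal{Z}_{K}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}_{K}}
\newcommand{\wh}{\widehat{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Map}{Map}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}
\title{A criterion for the unstable splitting of polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P15, 13F55, Secondary 55P45, 52C35.}
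\keywords{Polyhedral product, moment-angle complex, co-$H$-space, diagonal arrangement}

\begin{abstract}
We give a necessary and sufficient condition for the Bahri--Bendersky--Cohen--Gitler decomposition of $\Sigma\cxx^{K}$ to desuspend. It applies to every simplicial complex $K$ and all $CW$-complexes $X_{1},\ldots,X_{n}$. It follows that the decomposition desuspends for all spaces exactly when the real moment-angle complex is a co-$H$-space, and for all co-$H$-spaces exactly when the moment-angle complex is one. We show that these two conditions are different. We also extend the theorem on shifted complexes to a class containing the polarizations of the higher powers of every monomial ideal.
\end{abstract}

\maketitle

\section{Introduction}

A polyhedral product is a union of products of spaces, assembled according to a simplicial complex. Examples include moment-angle complexes, complements of coordinate subspace arrangements, and the homotopy fibres of the inclusions of wedges and fat wedges into products. After one suspension these spaces split as wedges. The purpose of this paper is to determine when the suspension can be removed.

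Let $K$ be a simplicial complex on $[n]=\{1,\ldots,n\}$. We always assume that each $\{i\}$ is a face, and we call a subset of $[n]$ which is not in $K$ a \emph{non-face}. Given pointed $CW$-complexes $X_{1},\ldots,X_{n}$, with cones $CX_{i}$, set
\[\cxx^{K}=\Bigl\{z\in\prod_{i=1}^{n}CX_{i}\ \Big|\ \{i\mid z_{i}\notin X_{i}\}\in K\Bigr\}.\]
Taking each $X_{i}=S^{1}$ gives the \emph{moment-angle complex} $\ZK$, and taking each $X_{i}=S^{0}$ gives the \emph{real moment-angle complex} $\RZ$. For $I\subseteq[n]$, let $K_{I}$ be the full subcomplex on $I$ and let $\wh^{I}=\bigwedge_{i\in I}X_{i}$. Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} proved that, after suspending both sides, there is a homotopy equivalence
\begin{equation}\label{split}
\cxx^{K}\simeq\bigvee_{I\notin K}|K_{I}|\ast\wh^{I}.
\end{equation}
They conjectured that no suspension is needed if $K$ is \emph{shifted}. This means that, for some ordering of the vertices, replacing a vertex of a face by a smaller vertex always gives a face. The conjecture was proved by Grbi\'{c} and Theriault~\cite{GT} and by Iriye and Kishimoto~\cite{IK1}.

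Much more is now known. Gruji\'{c} and Welker~\cite{GW} treated duals of vertex-decomposable complexes when the $X_{i}$ are spheres. Iriye and Kishimoto~\cite{IK2} showed that~\eqref{split} holds for all $\underline{X}$ if the \emph{fat wedge filtration} of $\RZ$ is trivial. They verified this for duals of sequentially Cohen--Macaulay complexes over $\Z$ and for $\lceil\dim K/2\rceil$-neighbourly complexes. For $\ZK$, they showed that~\eqref{split} is equivalent both to being a co-$H$-space and to the triviality of its own fat wedge filtration. Beben and Grbi\'{c}~\cite{BG1} gave a sufficient condition for $\ZK$ to be a co-$H$-space, in terms of coherent null homotopies of the inclusions
\[\iota_{I,J}\colon|K_{I\cup J}|\longrightarrow|K_{I}\ast K_{J}|\qquad(I,J\text{ nonempty and disjoint}).\]
In~\cite{BG2} they obtained a necessary and sufficient condition when $K$ is $\frac{n}{3}$-neighbourly. In the other direction, Iriye and Yano~\cite{IY} showed that the Golod property, which is the algebraic consequence of~\eqref{split} for $\ZK$, is not sufficient.

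Our criterion uses one map for each full subcomplex. Regard $t\in\R^{I}$ as a function on $I$, and let
\[D_{I}=\{t\in\R^{I}\mid\text{every level set of $t$ is a face of $K$}\}.\]
This is the complement of the real diagonal arrangement determined by $K_{I}$. Up to homotopy there is a unique map
\[\mu_{I}\colon D_{I}\longrightarrow|K_{I}|\]
such that the support of $\mu_{I}(t)$ contains the set on which $t$ is maximal (see Section~\ref{sec:cofib}). Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be a simplicial complex on $[n]$ and let $X_{1},\ldots,X_{n}$ be pointed $CW$-complexes. The following are equivalent:
\begin{enumerate}
\item there is a homotopy equivalence~\eqref{split};
\item $\cxx^{K}$ is a co-$H$-space;
\item for every $I\notin K$, the map $\mu_{I}\ast1\colon D_{I}\ast\wh^{I}\to|K_{I}|\ast\wh^{I}$ has a right homotopy inverse.
\end{enumerate}
\end{theorem}

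No connectivity is assumed. In the simply-connected case the equivalence of~(a) and~(b) is known~\cite{BG1,IK2}. The point of~(c) is that it separates $K$ from $\underline{X}$, so that a splitting for one family of spaces can be transferred to another. This lets us identify the exact class of complexes for which the conclusion of the theorem on shifted complexes holds.

\begin{theorem}\label{all}
Fix $r\geq1$. The following are equivalent:
\begin{enumerate}
\item \eqref{split} holds for all pointed $CW$-complexes $X_{i}$;
\item for each prime $p$, \eqref{split} holds for $X_{1}=\cdots=X_{n}=K(\Z/p,r)$;
\item $\RZ$ is a co-$H$-space;
\item $\Sigma\mu_{I}$ has a right homotopy inverse for every $I\notin K$;
\item the fat wedge filtration of $\RZ$ is trivial.
\end{enumerate}
\end{theorem}

The implication from~(e) to~(a) is the theorem of Iriye and Kishimoto, so we obtain its converse. By~(b), the class does not grow if the $X_{i}$ are required to be loop spaces, or to be as highly connected as one likes.

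For co-$H$-spaces the problem becomes stable, and it can be phrased in terms of two finite complexes. Let $I$ be a non-face which is not minimal. Let $\Lambda_{I}\subseteq\Gamma_{I}$ be the simplicial complexes whose vertices are the minimal non-faces contained in $I$, and whose faces are as follows. A family $\mathcal{S}$ lies in $\Lambda_{I}$ if $\bigcup\mathcal{S}\neq I$. It lies in $\Gamma_{I}$ if the hypergraph with vertex set $I$ and edge set $\mathcal{S}$ is disconnected. We use the word \emph{stably} to mean after sufficiently many suspensions.

\begin{theorem}\label{stable}
The following are equivalent:
\begin{enumerate}
\item \eqref{split} holds whenever every $X_{i}$ is a co-$H$-space;
\item $\ZK$ is a co-$H$-space;
\item $\cxx^{K}$ is a co-$H$-space for some choice of spheres $X_{1},\ldots,X_{n}$;
\item stably, $\mu_{I}$ has a right homotopy inverse for every $I\notin K$;
\item stably, $|\Lambda_{I}|\to|\Gamma_{I}|$ has a left homotopy inverse for every non-minimal non-face $I$.
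\end{enumerate}
\end{theorem}

It is natural to ask whether these two theorems describe the same complexes. They do not.

\begin{theorem}\label{differ}
There is a simplicial complex $K$ for which~\eqref{split} holds whenever every $X_{i}$ is a co-$H$-space, but for which neither $\RZ$ nor $(C\R P^{\infty},\R P^{\infty})^{K}$ is a co-$H$-space.
\end{theorem}

In fact, Theorem~\ref{realize} realizes the double suspension of any essential map between spheres as the only obstruction for some $K$. So homotopy theory cannot be removed from the criteria. Nevertheless, they give new explicit families. Call $K$ \emph{weakly shifted} if its vertices can be ordered so that, for any two disjoint minimal non-faces $M$ and $N$, the set $(M-\min M)\cup(N-\min N)$ is a non-face.

\begin{theorem}\label{weak}
If $K$ is weakly shifted then~\eqref{split} holds for all pointed $CW$-complexes $X_{i}$.
\end{theorem}

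Shifted complexes are weakly shifted. So are the complexes whose Stanley--Reisner ideal is the polarization of $\mathfrak{b}^{k}$, for any proper monomial ideal $\mathfrak{b}$ and any $k\geq2$.

The proof of Theorem~\ref{main} has two parts. In Section~\ref{sec:cofib} we build $\cxx^{K}$ by attaching cones along maps which vanish on the spaces $D_{I}\wedge\wh^{I}$. This extends the cone decomposition of $\RZ$ in~\cite{IK2}. In Section~\ref{sec:loops} we straighten loops in $\cxx^{K}$, one coordinate at a time, until they are described by points of $D_{[n]}$. Diagonal arrangements were related to loops on polyhedral products by Dobrinskaya~\cite{D}, and the idea of attacking~\eqref{split} through the evaluation map is due to Beben and Grbi\'{c}~\cite{BG1}.

\section{Some general properties of suspensions}\label{sec:general}

We work with compactly generated spaces. The interval $[0,1]$ is based at $0$, and we take $CX=[0,1]\wedge X$ and $S^{1}=[0,1]/\{0,1\}$. Using reduced cones does not alter the homotopy type of $\cxx^{K}$. Recall that a suspension is connected and has a free fundamental group. The lemmas in this section are arranged to apply to disconnected spaces. The first is standard obstruction theory.

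\begin{lemma}\label{local}
Let $h\colon A\to B$ be a map of $CW$-complexes inducing an isomorphism in integral homology. If $W$ is simply-connected then $h^{\ast}\colon[B,W]\to[A,W]$ is a bijection.\qed
\end{lemma}

\begin{lemma}\label{components}
Let $\nu\colon A\to B$ be a pointed map of $CW$-complexes which is onto on path components. Then, up to homotopy equivalences, $\Sigma\nu$ is a wedge $\Sigma\nu_{0}\vee\Sigma\bar{\nu}$, where $\nu_{0}$ has a right inverse and $\bar{\nu}\colon\bar{A}\to\bar{B}$ is a map of connected complexes. These are finite if $A$ and $B$ are.
\end{lemma}

\begin{proof}
Let $A_{0}$ and $B_{0}$ consist of one vertex from each component, including the basepoints. Deform $\nu$ so that it restricts to a surjection $\nu_{0}\colon A_{0}\to B_{0}$. Put $\bar{A}=A/A_{0}$ and $\bar{B}=B/B_{0}$. Since $A_{0}$ is a retract of $A$, the sum of the retraction and the quotient map is a homotopy equivalence $\Sigma A\to\Sigma A_{0}\vee\Sigma\bar{A}$. The same holds for $B$, and these equivalences commute with $\nu$.
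\end{proof}

\begin{lemma}\label{cancel}
Let $\nu\colon A\to B$ be a pointed map of $CW$-complexes such that $\Sigma\nu$ has a right homotopy inverse. Let $W$ be a connected $CW$-complex with free fundamental group, and let $\psi\colon B\to W$ be a map. If $\psi\circ\nu$ is null homotopic then so is $\psi$.
\end{lemma}

\begin{proof}
Let $B'$ be a component of $B$ and let $G$ be the image of $\pi_{1}(B')$ in $\pi_{1}(W)$. Since $\nu$ is onto in homology, $H_{1}(B')$ is generated by loops coming from $A$. These loops are null homotopic in $W$, so $G$ is perfect. As $G$ is also free, it is trivial. Thus $\psi$ lifts to the universal cover of $W$. The composite of the lift with $\nu$ is null homotopic on each component of $A$, and hence is null homotopic. So we may assume that $W$ is simply-connected and that $\psi$ is pointed.

Let $C_{\psi}$ be the mapping cone. A null homotopy of $\psi\circ\nu$ gives a lift of $\Sigma\nu$ through the connecting map $C_{\psi}\to\Sigma B$. Hence the connecting map has a right homotopy inverse, and the resulting map $W\vee\Sigma B\to C_{\psi}$ is a homology isomorphism. By Lemma~\ref{local}, the pinch map $W\vee\Sigma B\to W$ extends to $C_{\psi}$. So $W\to C_{\psi}$ has a left homotopy inverse, and therefore $\psi$ is null homotopic.
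\end{proof}

\begin{lemma}\label{section}
Let $\nu\colon A\to B$ and $h\colon Z\to\Sigma B\vee V$ be pointed maps of $CW$-complexes, and let $p\colon\Sigma B\vee V\to\Sigma B$ be the pinch map. Suppose that $h$ is a homology isomorphism and that $p\circ h$ lifts through $\Sigma\nu$ up to homotopy. Then $\Sigma\nu$ has a right homotopy inverse.
\end{lemma}

\begin{proof}
The map $\nu$ is onto in homology, so Lemma~\ref{components} applies and it suffices to treat $\Sigma\bar{\nu}$. Let $\bar{p}$ be the composite of $p$ with the pinch map $\Sigma B\to\Sigma\bar{B}$. By hypothesis, $\bar{p}\circ h\simeq\Sigma\bar{\nu}\circ\ell$ for some $\ell\colon Z\to\Sigma\bar{A}$. Both $\Sigma\bar{A}$ and $\Sigma\bar{B}$ are simply-connected. So Lemma~\ref{local} gives a map $g$ with $\ell\simeq g\circ h$, and then shows that $\Sigma\bar{\nu}\circ g\simeq\bar{p}$. Since $\bar{p}$ has a right homotopy inverse, so does $\Sigma\bar{\nu}$.
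\end{proof}

\section{A cofibration for the polyhedral product}\label{sec:cofib}

The goal of this section is Proposition~\ref{cofib}, which will show that the criterion is sufficient. We begin by fixing models. For a vector $y$, let $\supp y=\{i\mid y_{i}\neq0\}$. Put
\[Q=\{y\in[0,1]^{n}\mid\supp y\in K\},\qquad|K|=\{y\in Q\mid\max y=1\},\]
so that $Q$ is the cone on $|K|$. If $y$ is a nonzero vector with nonnegative entries and $\supp y\in K$, write $[y]=y/\max y\in|K|$. Let $\one=(1,\ldots,1)$.

\begin{lemma}\label{support}
Let $f,g\colon A\to|K|$ be maps such that $\supp f(a)$ meets $\supp g(a)$ for every $a\in A$. Then $f\simeq g$.
\end{lemma}

\begin{proof}
Both maps are joined by a straight-line homotopy, rescaled by $[-]$, to the coordinate-wise minimum $[\min(f,g)]$.
\end{proof}

Write $D=D_{[n]}$. For $t\in D$, let $\epsilon(t)>0$ be the least diameter of $\{t_{i}\mid i\in M\}$ as $M$ runs over the non-faces. If there are no non-faces, put $\epsilon(t)=1$. Any set of indices on which $t$ varies by less than $\epsilon(t)$ is a face. So we may define $\mu\colon D\to|K|$ by
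\[\mu(t)_{i}=\max\Bigl\{0,\ 1-\frac{\max t-t_{i}}{\epsilon(t)}\Bigr\}.\]
The support of $\mu(t)$ contains the set on which $t$ is maximal. By Lemma~\ref{support}, this property determines $\mu$ up to homotopy. The map $\mu_{I}$ is the same construction for $K_{I}$. Choose a basepoint $d\in D$ and base $|K|$ at $v=\mu(d)$. Then $\mu\ast1$ is identified with $\Sigma\mu\wedge1$.

Write $Z=\cxx^{K}$ and $\wh=\wh^{[n]}$. For $I\subseteq[n]$, let $Z_{I}\subseteq Z$ consist of the points whose coordinates outside $I$ are basepoints. This is the polyhedral product for $K_{I}$, and projection makes it a retract of $Z$. Let $F_{I}=\bigcup_{J\subsetneq I}Z_{J}$ and $F=F_{[n]}$. Let $Y=\prod_{i=1}^{n}X_{i}$, let $T\subseteq Y$ be the fat wedge, and put
\[R=(|K|\times Y)\cup(Q\times T).\]
Define $\Phi\colon Q\times Y\to Z$ by $\Phi(y,x)=((1-y_{i})\wedge x_{i})_{i}$. This maps $R$ into $F$, and it maps the open cells outside $R$ homeomorphically to the open cells outside $F$. Hence, as in~\cite[Section~4]{IK2},
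\begin{equation}\label{pushout}
Z=F\cup_{R}(Q\times Y).
\end{equation}
In particular $Z/F=(Q/|K|)\wedge\wh$. Collapsing the segment from $0$ to $v$ gives a homotopy equivalence $Z/F\to\Sigma|K|\wedge\wh$. The resulting map $q\colon Z\to\Sigma|K|\wedge\wh$ is given by
\begin{equation}\label{qformula}
q(u_{1}\wedge x_{1},\ldots,u_{n}\wedge x_{n})=(\min u)\wedge[\one-u]\wedge x_{1}\wedge\cdots\wedge x_{n},
\end{equation}
where the right side is the basepoint if $\min u$ is $0$ or $1$.

\begin{proposition}\label{cofib}
There is a map $\psi\colon|K|\wedge\wh\to F$ such that $Z$ is homotopy equivalent, relative to $F$, to the mapping cone of $\psi$, and such that $\psi\circ(\mu\wedge1)$ is null homotopic. If each $X_{i}=S^{0}$, we may take $\psi(y)=\one-y$.
\end{proposition}

\begin{proof}
Write $\Cone(-)$ for the unreduced cone, and extend $\mu$ radially to a map $\Cone(D)\to Q$. Let $R'=(D\times Y)\cup(\Cone(D)\times T)$. We first show that the composite
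\[\theta\colon R'\xrightarrow{\mu\times1}R\xrightarrow{\ \Phi\ }F\]
is null homotopic.

Let $F_{\R}\subseteq\RZ\subseteq[0,1]^{n}$ consist of the points with a zero coordinate. Define $m\colon\RZ\times Y\to Z$ by $m(u,x)=(u_{i}\wedge x_{i})_{i}$. This sends $(F_{\R}\times Y)\cup(\RZ\times T)$ into $F$, and sends $0\times Y$ to the basepoint. We have $\theta=m\circ(c\times1)$, where
\[c=\one-\mu\colon(\Cone(D),D)\longrightarrow(\RZ,F_{\R}).\]
For $t\in D$ and $s\in\R$, let $u(s,t)_{i}$ be the number $(s-t_{i})/\epsilon(t)$, truncated to lie in $[0,1]$. The indices with $0<u(s,t)_{i}<1$ form a face, so $u(s,t)\in\RZ$. As $s$ decreases from $\max t$ to $\min t$, the point $u(s,t)$ moves within $F_{\R}$ from $c(t)$ to $0$. By homotopy extension, $c$ is homotopic as a map of pairs to a map sending $D$ to $0$. Hence $\theta$ factors up to homotopy through the quotient map
\[\rho\colon R'\longrightarrow R'/(D\times Y)=(\Cone(D)/D)\wedge T_{+}.\]
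Let $i$ be the inclusion of this space into $(\Cone(D)/D)\wedge Y_{+}$. The map $i\circ\rho$ extends over $\Cone(D)\times Y$, which can be deformed into $d\times Y$. So $i\circ\rho$ is null homotopic. On the other hand, $\Cone(D)/D\simeq\Sigma D$, and the usual splitting of the suspension of a product shows that $\Sigma T_{+}\to\Sigma Y_{+}$ has a left homotopy inverse. So $i$ has a left homotopy inverse. Thus $\rho$ is null homotopic, and therefore so is $\theta$.

Extend $\theta$ over $\Cone(R')$. Identify $Y$ with $d\times Y\subseteq R'$ and with $v\times Y\subseteq R$. The restriction of the extension to $\Cone(Y)$ combines with $\Phi$ to give a map
\[\psi\colon R\cup\Cone(Y)\longrightarrow F.\]
By~\eqref{pushout}, $Z$ is the pushout of $\psi$ and the cofibration
\[R\cup\Cone(Y)\longrightarrow(Q\times Y)\cup\Cone(Y).\]
The last space is contractible, so $Z$ is equivalent to the mapping cone of $\psi$. By construction, the composite of $\psi$ with $R'\cup\Cone(Y)\to R\cup\Cone(Y)$ extends over $\Cone(R')$, so it is null homotopic.

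Finally, $(Q\times T)\cup\Cone(Y)$ is contractible, and collapsing it gives a homotopy equivalence $R\cup\Cone(Y)\to|K|\wedge\wh$. In the same way $R'\cup\Cone(Y)\simeq D\wedge\wh$, and the map between them becomes $\mu\wedge1$. If each $X_{i}=S^{0}$, the inclusion of $|K|\times\{\one\}$ into $R$ is a homotopy inverse of the collapse, which gives the stated formula.
\end{proof}

The maps $y\mapsto\one-y$, for the various full subcomplexes, are the attaching maps of the fat wedge filtration of $\RZ$ in~\cite[Section~3]{IK2}. By definition, that filtration is \emph{trivial} if each of them is null homotopic as a map $|K_{I}|\to F_{I}$.

\section{Loops on the polyhedral product}\label{sec:loops}

In this section we prove the statement which will show that the criterion is necessary.

\begin{proposition}\label{loops}
The composite $\Sigma\Omega Z\xrightarrow{ev}Z\xrightarrow{q}\Sigma|K|\wedge\wh$ lifts, up to homotopy, through $\Sigma\mu\wedge1\colon\Sigma D\wedge\wh\to\Sigma|K|\wedge\wh$.
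\end{proposition}

We interpolate between loops in $Z$ and monotone paths in $\RZ$. For $0\leq j\leq n$, let $Z^{(j)}$ be the polyhedral product for the spaces $S^{0},\ldots,S^{0},X_{j+1},\ldots,X_{n}$. Its first $j$ coordinates lie in $CS^{0}=[0,1]$. Let
\[q_{j}\colon Z^{(j)}\longrightarrow\Sigma|K|\wedge X_{j+1}\wedge\cdots\wedge X_{n}\]
be the map~\eqref{qformula}. Let $P_{j}$ be the space of paths $\gamma\colon[0,1]\to Z^{(j)}$ which run from the basepoint to $(1,\ldots,1,\ast,\ldots,\ast)$, with $j$ entries equal to $1$, and whose first $j$ coordinates are nondecreasing. Thus $P_{0}=\Omega Z$. In all cases $q_{j}\circ\gamma$ is a based loop, so there is a map
\[e_{j}\colon\Sigma(P_{j})_{+}\longrightarrow\Sigma|K|\wedge X_{j+1}\wedge\cdots\wedge X_{n},\qquad e_{j}(s\wedge\gamma)=q_{j}(\gamma(s)).\]
We suppress permutations of smash factors.

\begin{lemma}\label{step}
For $1\leq j\leq n$, there is a map $r_{j}\colon\Sigma(P_{j-1})_{+}\to\Sigma(P_{j})_{+}\wedge X_{j}$ such that $e_{j-1}\simeq(e_{j}\wedge1)\circ r_{j}$.
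\end{lemma}

\begin{proof}
For $\gamma\in P_{j-1}$ and $s,u\in[0,1]$, let $\gamma[s,u]$ be the point $\gamma(s)$ with its $j^{th}$ coordinate replaced by the number $u$. This lies in $Z^{(j)}$ if $u\in\{0,1\}$ or if $\gamma_{j}(s)\notin X_{j}$. Define a path in $[0,1]^{j}\times CX_{j+1}\times\cdots\times CX_{n}$ by
\[\gamma^{s}(\lambda)=\begin{cases}
\gamma[3\lambda s,\,0]&0\leq\lambda\leq\frac13,\\
\gamma[s,\,3\lambda-1]&\frac13\leq\lambda\leq\frac23,\\
\gamma[s+(3\lambda-2)(1-s),\,1]&\frac23\leq\lambda\leq1.
\end{cases}\]
That is, the other coordinates pause at time $s$ while the $j^{th}$ one crosses from $0$ to $1$. The space $[0,1]\times P_{j-1}$ is the union of the two closed sets
\[E=\{(s,\gamma)\mid\gamma^{s}\in P_{j}\},\qquad E'=\{(s,\gamma)\mid\gamma_{j}(s)\in X_{j}\}.\]
Write $\gamma_{j}(s)=u\wedge x$, taking $u=1$ on $E'$. Define $r_{j}(s\wedge\gamma)$ to be $u\wedge\gamma^{s}\wedge x$ on $E$ and the basepoint on $E'$. These definitions are continuous and agree on $E\cap E'$. Points with $s\in\{0,1\}$ lie in $E'$, so $r_{j}$ is defined on the suspension.

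For $0\leq\tau\leq1$, set
\[H_{\tau}(s\wedge\gamma)=q_{j}(\gamma^{s}(\lambda))\wedge x,\qquad\text{where }\lambda=\tau u+(1-\tau)\frac{1+u}{3}.\]
On $E$ this expression is continuous in $(\tau,s,\gamma,u,x)$. It is the basepoint if $x=\ast$. It is also the basepoint if $u=0$, for then $\lambda\leq\frac13$ and the $j^{th}$ coordinate of $\gamma^{s}(\lambda)$ is $0$. So it depends on $(u,x)$ only through $u\wedge x$, and is continuous on $E$. On $E'$ we have $\lambda\geq\frac23$, so $\gamma^{s}(\lambda)\in Z^{(j)}$ and the expression is again defined and continuous. If $s\in\{0,1\}$ then $x=\ast$. Thus $H_{\tau}$ is a pointed homotopy on $\Sigma(P_{j-1})_{+}$.

By~\eqref{qformula}, $H_{0}(s\wedge\gamma)=q_{j}(\gamma[s,u])\wedge x=q_{j-1}(\gamma(s))$. Also $H_{1}(s\wedge\gamma)=q_{j}(\gamma^{s}(u))\wedge x$, which is the basepoint when $u=1$. So $H_{0}=e_{j-1}$ and $H_{1}=(e_{j}\wedge1)\circ r_{j}$.
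\end{proof}

\begin{lemma}\label{last}
The map $e_{n}\colon\Sigma(P_{n})_{+}\to\Sigma|K|$ lifts through $\Sigma\mu$ up to homotopy.
\end{lemma}

\begin{proof}
For $\gamma\in P_{n}$, let $h(s)=\min_{i}\gamma_{i}(s)$, so that $e_{n}(s\wedge\gamma)=h(s)\wedge[\one-\gamma(s)]$. Put
\[b(\gamma)=\int_{0}^{1}h(s)\,(\one-\gamma(s))\,ds.\]
The sets $\supp(\one-\gamma(s))$ with $h(s)>0$ are nested faces of $K$, not all empty. Their union is $\supp b(\gamma)$, which is therefore a nonempty face. Deform $\one-\gamma(s)$ linearly to $b(\gamma)$ wherever $0<h(s)<1$. This is continuous where $h(s)\in\{0,1\}$ because $|K|$ is compact. Then deform $h(s)$ linearly to $s$. We obtain $e_{n}\simeq\Sigma\beta$, where $\beta(\gamma)=[b(\gamma)]$.

Next, let $w_{i}(s)=\gamma_{i}(s)(1-\gamma_{i}(s))$ and define
\[t(\gamma)_{i}=\int_{0}^{1}s\,w_{i}(s)\,ds\Big/\int_{0}^{1}w_{i}(s)\,ds.\]
Since $\gamma_{i}$ is monotone, $w_{i}$ is positive on an interval, and this interval contains $t(\gamma)_{i}$. So $0<\gamma_{i}(t(\gamma)_{i})<1$. As $\gamma$ lies in $\RZ$, every level set of $t(\gamma)$ is a face. Thus $t$ is a map $P_{n}\to D$.

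Suppose that $s=t(\gamma)_{i}$ is a maximal coordinate of $t(\gamma)$. Then $h(s)>0$ and $\gamma_{i}(s)<1$, so $i\in\supp\beta(\gamma)$. Also $i\in\supp\mu(t(\gamma))$. Lemma~\ref{support} gives $\beta\simeq\mu\circ t$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loops}]
By Lemma~\ref{step}, $e_{0}$ factors through $e_{n}\wedge1_{\wh}$. By Lemma~\ref{last}, it therefore factors through $\Sigma\mu\wedge1$. Now $e_{0}$ is the composite of $q\circ ev$ with the quotient map $\Sigma(\Omega Z)_{+}\to\Sigma\Omega Z$, and the latter has a right homotopy inverse.
\end{proof}

\section{The criterion for the homotopy type of $\cxx^{K}$}\label{sec:main}

We can now prove the main theorem. For a nonempty family $\A$ of subsets of $[n]$ which is closed under taking subsets, put $Z_{\A}=\bigcup_{I\in\A}Z_{I}$. If $I\neq\emptyset$ is maximal in $\A$ and $\A'=\A-\{I\}$, then
\begin{equation}\label{glue}
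Z_{\A}=Z_{\A'}\cup_{F_{I}}Z_{I}.
\end{equation}
For $I\neq\emptyset$, write $W_{I}=\Sigma|K_{I}|\wedge\wh^{I}$. If $I\in K$ then $W_{I}$ is contractible, so the condition in Theorem~\ref{main}(c) holds for such $I$ automatically.

\begin{proof}[Proof of Theorem~\ref{main}]
The right side of~\eqref{split} is a suspension, so~(a) implies~(b).

Assume~(c). We show by induction on the size of $\A$ that $Z_{\A}\simeq\bigvee_{\emptyset\neq I\in\A}W_{I}$. If $\A=\{\emptyset\}$ then both sides are a point. Otherwise, by~\eqref{glue} and Proposition~\ref{cofib}, $Z_{\A}$ is equivalent to the mapping cone of a composite
\[|K_{I}|\wedge\wh^{I}\xrightarrow{\ \psi\ }F_{I}\longrightarrow Z_{\A'}\]
which becomes null homotopic when composed with $\mu_{I}\wedge1$. By inductive hypothesis $Z_{\A'}$ is equivalent to a suspension. So Lemma~\ref{cancel} shows that the composite itself is null homotopic. Hence $Z_{\A}\simeq Z_{\A'}\vee W_{I}$. Taking $\A$ to consist of all subsets of $[n]$ gives~(a).

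Assume~(b). Each $Z_{I}$ is a retract of $Z$ and so is a co-$H$-space. It therefore suffices to prove~(c) for $I=[n]$. Let $h_{I}\colon Z\to Z_{I}\to W_{I}$ be the projection followed by the map~\eqref{qformula} for $K_{I}$. Use the comultiplication to add these, giving
\[h\colon Z\longrightarrow\bigvee_{I\neq\emptyset}W_{I}.\]
In~\eqref{glue}, the map $h_{I}$ is constant on $Z_{\A'}$ and induces a homotopy equivalence $Z_{\A}/Z_{\A'}\to W_{I}$. By induction and the five lemma, the maps $h_{I}$ induce an isomorphism $\widetilde{H}_{\ast}(Z_{\A})\to\bigoplus_{\emptyset\neq I\in\A}\widetilde{H}_{\ast}(W_{I})$ for every $\A$. So $h$ is a homology isomorphism, and its component in $W_{[n]}$ is $q$.

By Ganea~\cite{G}, the evaluation map $\Sigma\Omega Z\to Z$ of a co-$H$-space has a right homotopy inverse. Proposition~\ref{loops} then shows that $q$ lifts through $\Sigma\mu\wedge1$. Now~(c) follows from Lemma~\ref{section}.
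\end{proof}

We record a necessary condition for later use. For $\ZK$ and $\RZ$, conditions of this kind appear in~\cite{BG1,IK2}.

\begin{corollary}\label{joins}
If $\cxx^{K}$ is a co-$H$-space then $\iota_{I,J}\wedge1_{\wh^{I\cup J}}$ is null homotopic for all disjoint nonempty $I,J\subseteq[n]$.
\end{corollary}

\begin{proof}
We may assume that $I\cup J=[n]$. Let $\mu'$ be the map $\mu$ for the complex $K_{I}\ast K_{J}$. Its domain is $D_{I}\times D_{J}$. By Lemma~\ref{support}, $\iota_{I,J}\circ\mu$ is homotopic to the restriction of $\mu'$ to $D$. Gradually adding $1+\max t-\min t$ to all the coordinates in $I$ deforms $D_{I}\times D_{J}$ into the subspace on which the maximum is attained in $I$. By Lemma~\ref{support} again, $\mu'$ factors up to homotopy through $|K_{I}|\to|K_{I}\ast K_{J}|$, which is null homotopic. Hence $(\iota_{I,J}\wedge1)\circ(\mu\wedge1)$ is null homotopic. Its target is equivalent to a suspension, so Theorem~\ref{main} and Lemma~\ref{cancel} complete the proof.
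\end{proof}

\section{Examples}\label{sec:examples}

By Theorem~\ref{main}, if $\RZ$ is a co-$H$-space then each $\Sigma\mu_{I}$ has a right homotopy inverse, and then~\eqref{split} holds for all $\underline{X}$. So to produce examples it is enough to cover $\RZ$ by two open sets whose inclusions are null homotopic.

\begin{proof}[Proof of Theorem~\ref{weak}]
Label the vertices so that the given order is the usual one on $[n]$. Let $U$ be the space of those $t\in\R^{n}$ whose zero set is a face of $K$. Define $g\colon\RZ\to U$ by $g(u)_{i}=i(2u_{i}-1)$. Up to rescaling the coordinates, this is the standard inclusion of $\RZ$ into the complement of the real coordinate arrangement. It is a homotopy equivalence (see~\cite[Section~4.7]{BP}).

Let $U^{+}$ be the open set of those $t$ whose level sets at all levels $\leq0$ are faces. Define $U^{-}$ in the same way using levels $\geq0$. Adding $s\one$, for $0\leq s\leq1+\max_{i}|t_{i}|$, deforms $U^{+}$ within $U$ into the positive orthant. So $U^{+}\to U$ is null homotopic, and similarly so is $U^{-}\to U$.

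Suppose that $t=g(u)$ lies in neither set. Then $t$ is constant and positive on a minimal non-face $M$, and constant and negative on a minimal non-face $N$. These are disjoint. For $i\in M-\min M$ we have $|t_{i}|=|t_{\min M}|\leq\min M<i$, so $0<u_{i}<1$. The same holds for $i\in N-\min N$. Hence $(M-\min M)\cup(N-\min N)\in K$, a contradiction.

Thus $g^{-1}(U^{+})$ and $g^{-1}(U^{-})$ cover the connected complex $\RZ$, and both inclusions are null homotopic. So $\RZ$ has Lusternik--Schnirelmann category at most one, and is a co-$H$-space.
\end{proof}

\begin{example}
Let $K$ be shifted, and let $M,N$ be disjoint minimal non-faces with $\min M<\min N$. Choose $j\in N-\min N$. If $(M-\min M)\cup\{j\}$ were a face, then replacing $j$ by $\min M$ would show that $M\in K$. So $K$ is weakly shifted, and we recover the theorem of~\cite{GT,IK1}.
\end{example}

\begin{example}
If any two minimal non-faces meet, then $K$ is weakly shifted. For such $K$, Tril~\cite{T} showed that $\RZ\simeq\Sigma D$. He also showed that such $K$ need be neither homology fillable nor $\lceil\dim K/2\rceil$-neighbourly, these being the two main classes treated in~\cite{IK2}.
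\end{example}

\begin{example}
Let $\mathfrak{a}$ be an ideal generated by monomials of degree at least two in variables $x_{1},x_{2},\ldots$. Suppose that $fg/(x_{i}x_{j})\in\mathfrak{a}$ whenever $f$ and $g$ are coprime minimal generators, $x_{i}$ is the first variable dividing $f$, and $x_{j}$ is the first variable dividing $g$. Let $K$ be the complex of the polarization of $\mathfrak{a}$. Its vertices are pairs $(i,l)$. A minimal generator $\prod_{i}x_{i}^{a_{i}}$ gives the minimal non-face $\{(i,l)\mid1\leq l\leq a_{i}\}$.

Order the vertices by increasing $i$, and then by decreasing $l$. Disjoint minimal non-faces correspond to coprime generators, and deleting the least vertex corresponds to dividing by the first variable. Hence $K$ is weakly shifted.

This applies to $\mathfrak{a}=\mathfrak{b}^{k}$ for any proper monomial ideal $\mathfrak{b}$ and $k\geq2$, since $fg/(x_{i}x_{j})\in\mathfrak{b}^{2k-2}$. It also applies to the squarefree strongly Golod ideals of Herzog and Huneke~\cite{HH}, and more generally to lcm-strongly Golod ideals. These were recently proved to be Golod by Briggs, Chau and De~Stefani~\cite{BCD}, and Theorem~\ref{weak} is a topological form of their result. The definition of a weakly shifted complex is modelled on the $d$-Golod condition of Herzog and Maleki~\cite{HM}.
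\end{example}

\section{Consequences of the criterion I: arbitrary spaces}\label{sec:all}

In this section we prove Theorem~\ref{all}. The remaining issue is to show that smashing with Eilenberg--Mac\,Lane spaces loses no information.

Let $V=\Z/p$, let $H^{\ast}$ denote mod-$p$ cohomology, and let $T_{V}$ be Lannes' functor. We use the following facts~\cite{L,S}. The functor $T_{V}$ is exact, commutes with tensor products, and is the identity on finite modules. If $E=K(\Z/p,r)$ then evaluation induces an isomorphism $T_{V}H^{\ast}E\cong H^{\ast}\Map(BV,E)$. Finally, suppose that $A$ and $A'$ have mod-$p$ cohomology of finite type, and that a map $BV\times A\to A'$ induces an isomorphism $T_{V}H^{\ast}A'\to H^{\ast}A$. Then the induced map $A^{\wedge}_{p}\to\Map(BV,(A')^{\wedge}_{p})$ is a weak equivalence~\cite[Section~3.3]{L}.

\begin{lemma}\label{lannes}
Let $g\colon B\to W$ be a pointed map of finite complexes, with $W$ simply-connected. Let $E=K(\Z/p,r)$ and $k\geq1$. If $g\wedge1\colon B\wedge E^{\wedge k}\to W\wedge E^{\wedge k}$ is null homotopic, then so is the composite $B\to W\to W^{\wedge}_{p}$.
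\end{lemma}

\begin{proof}
Let $M=\Map(BV,E)\simeq\prod_{i=0}^{r}K(\Z/p,i)$, based at the constant map. Evaluating in all $k$ factors gives a map $BV\times(W\wedge M^{\wedge k})\to W\wedge E^{\wedge k}$. By the facts above, it induces a weak equivalence
\[\omega\colon(W\wedge M^{\wedge k})^{\wedge}_{p}\longrightarrow\Map(BV,(W\wedge E^{\wedge k})^{\wedge}_{p}).\]
Choose an essential map $BV\to E$. It determines a map $S^{0}\to M$ with a left inverse, and hence a map $i\colon W\to W\wedge M^{\wedge k}$ with a left inverse. The adjoint of the composite of $i\circ g$ with completion and $\omega$ factors through $g\wedge1$, so it is null homotopic. Thus $i\circ g$ is null homotopic after completion, and the lemma follows on applying the left inverse of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Theorem~\ref{main} shows that~(a), (c) and~(d) are equivalent, and clearly~(a) implies~(b). If~(d) holds, apply the induction in the proof of Theorem~\ref{main} with each $X_{i}=S^{0}$ and with $\A$ the family of all subsets of $I$. It shows that $\psi\colon|K_{I}|\to F_{I}$ is null homotopic, which is~(e). Conversely, (e) implies~(a) by~\cite[Theorem~1.2]{IK2}.

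It remains to show that~(b) implies~(d). Fix $I\notin K$ and let $k=|I|$. For each prime $p$, the map $\Sigma\mu_{I}\wedge1_{E^{\wedge k}}$ has a right homotopy inverse, where $E=K(\Z/p,r)$. In particular, $\mu_{I}$ is onto in mod-$p$ homology for every $p$. The arrangement complement $D_{I}$ has the homotopy type of a finite complex. By Lemma~\ref{components}, we may therefore replace $\mu_{I}$ by a map $\bar{\mu}\colon A\to B$ of finite connected complexes with the same two properties. We must show that $\Sigma\bar{\mu}$ has a right homotopy inverse.

Let $C$ be the mapping cone of $\bar{\mu}$. The group $H_{1}(C;\Z)$ is finitely generated and vanishes modulo every prime, so it is zero. The plus construction gives a homology isomorphism $C\to W$ with $W$ finite and simply-connected. Let $g$ be the composite $B\to C\to W$. Since $g\circ\bar{\mu}$ is null homotopic, Lemma~\ref{cancel} shows that $g\wedge1_{E^{\wedge k}}$ is null homotopic. By Lemma~\ref{lannes}, $g$ is null homotopic after completion at each prime. Sullivan's Hasse principle states that $[B,W]\to\prod_{p}[B,W^{\wedge}_{p}]$ is injective for such $B$ and $W$ (see~\cite[Chapter~13]{MP}). So $g$ is null homotopic.

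Hence the connecting map $C_{g}\to\Sigma B$ has a right homotopy inverse. The mapping cone of $B\to C$ is equivalent to $\Sigma A$. Its map to $C_{g}$ is a homology isomorphism between simply-connected spaces, and this identifies the connecting map with $\Sigma\bar{\mu}$ up to sign. This proves~(d).
\end{proof}

\section{Consequences of the criterion II: co-$H$-spaces}\label{sec:stable}

We first translate the stable condition on $\mu$ into combinatorics. The complex $\Lambda_{I}$ is a standard model for an interval in the lcm-lattice~\cite{GPW}, and connected families of minimal non-faces occur in Berglund's formula for Poincar\'{e} series~\cite{B}. The comparison below is in the spirit of Ziegler and \v{Z}ivaljevi\'{c}~\cite{ZZ}.

Suppose that $[n]$ is a non-minimal non-face, and write $\Lambda(K)=\Lambda_{[n]}$ and $\Gamma(K)=\Gamma_{[n]}$. Let $S\cong S^{n-2}$ be the space of nonconstant $t\in\R^{n}$, modulo positive scaling and the addition of constants. It is triangulated by the chains $N_{0}\subset\cdots\subset N_{k}$ of nonempty proper subsets of $[n]$. The vertex $N$ is the characteristic function of $N$, and in the interior of a simplex the level sets are $N_{0},N_{1}-N_{0},\ldots,[n]-N_{k}$, in decreasing order.

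Let $A(K)\subseteq S$ be the subcomplex on which some level set is a non-face. Let $B(K)\subseteq A(K)$ be the subcomplex on which the top level set is a non-face. Thus $B(K)$ is the order complex of the poset of non-faces $N\neq[n]$.

Discarding the barycentric coordinates at the non-faces is a deformation retraction of $S-B(K)$ onto the barycentric subdivision of $|K|$. The support of the resulting point contains the top level set. Also $D\simeq S-A(K)$. So Lemma~\ref{support} identifies $\mu$ with the inclusion
\begin{equation}\label{dual}
S-A(K)\longrightarrow S-B(K),
\end{equation}
which is Spanier--Whitehead dual to the inclusion $j\colon B(K)\to A(K)$.

\begin{proposition}\label{combinatorial}
Stably, $\mu$ has a right homotopy inverse if and only if $|\Lambda(K)|\to|\Gamma(K)|$ has a left homotopy inverse.
\end{proposition}

\begin{proof}
By duality, the first condition says that $j$ stably has a left homotopy inverse. Let $\Pi$ be the poset of partitions of $[n]$ which have at least two blocks, one of them a non-face. Coarser partitions are larger. For a non-face $N\neq[n]$, let $\pi_{N}$ consist of $N$ and singletons. Since $|N|\geq2$, the assignment $N\mapsto\pi_{N}$ embeds $B(K)$ as a subcomplex of the order complex $|\Pi|$. Call this embedding $i$. We show that each of $i$ and $j$ factors through the other up to homotopy.

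Sending a simplex of $A(K)$ to its partition into level sets is an order-reversing map from the face poset of $A(K)$ to $\Pi$. It induces a map $a\colon A(K)\to|\Pi|$. The partition assigned to a simplex $N_{0}\subset\cdots\subset N_{k}$ of $B(K)$ is at least $\pi_{N_{0}}$. Comparable maps of posets are homotopic, and taking the least element of a chain induces a map homotopic to the identity of $B(K)$. So $a\circ j\simeq i$.

For $\pi\in\Pi$, let $S_{\pi}\subseteq A(K)$ be the sphere of functions which are constant on the blocks of $\pi$. If $\pi_{0}<\cdots<\pi_{k}$ then $\pi_{0}$ has at least $k+2$ blocks. So $S_{\pi_{0}}$ has dimension at least $k$, and it contains each $S_{\pi_{l}}$. By induction on skeleta, we can therefore extend $j$ to a map $|\Pi|\to A(K)$ which sends each simplex $\pi_{0}<\cdots<\pi_{k}$ into $S_{\pi_{0}}$. The map $j$ already has this property on $B(K)$. Hence $j$ stably has a left homotopy inverse if and only if $i$ does.

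Finally, cover $|\Pi|$ by the subcomplexes $|\Pi_{\geq\pi_{M}}|$, where $M$ runs over the minimal non-faces. The intersection corresponding to a nonempty family $\mathcal{S}$ is empty if the hypergraph $([n],\mathcal{S})$ is connected. Otherwise it is a cone, whose apex is the partition into components. Its intersection with $B(K)$ is empty if $\bigcup\mathcal{S}=[n]$, and otherwise is a cone with apex $\bigcup\mathcal{S}$. The nerve theorem, which is natural for inclusions of covers, identifies $i$ with $|\Lambda(K)|\to|\Gamma(K)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Clearly~(a) implies~(b) and~(b) implies~(c). Theorem~\ref{main} shows that~(c) implies~(d). If $I$ is a minimal non-face then the subcomplexes $A(K_{I})$ and $B(K_{I})$ in~\eqref{dual} are empty, so $\mu_{I}$ is a homotopy equivalence. Thus Proposition~\ref{combinatorial} shows that~(d) and~(e) are equivalent.

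Assume~(d), let $I\notin K$ and put $k=|I|+1$. Since $\dim K_{I}\leq|I|-2$, the complex $\Sigma^{k}|K_{I}|$ has dimension at most $2k-3$. Both $\Sigma^{k}D_{I}$ and $\Sigma^{k}|K_{I}|$ are $(k-1)$-connected. By the Freudenthal suspension theorem, $\Sigma^{k}\mu_{I}$ already has a right homotopy inverse. If every $X_{i}$ is a co-$H$-space, and hence a homotopy retract of a suspension, then $\wh^{I}$ is a homotopy retract of an $|I|$-fold suspension. So $\Sigma\mu_{I}\wedge1_{\wh^{I}}$ has a right homotopy inverse, and Theorem~\ref{main} gives~(a).
\end{proof}

The next statement extends the theorem of Beben and Grbi\'{c}~\cite{BG2} on $\frac{n}{3}$-neighbourly complexes, whose non-faces have more than $\frac{n}{3}$ vertices.

\begin{corollary}\label{three}
Suppose that $K$ does not have three pairwise disjoint non-faces. Then the conditions of Theorem~\ref{stable} hold if and only if every $\iota_{I,J}$ is stably null homotopic.
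\end{corollary}

\begin{proof}
Necessity follows from Corollary~\ref{joins} with each $X_{i}=S^{1}$. For sufficiency, the hypotheses pass to full subcomplexes, so it is enough to verify~(e) for the non-face $[n]$.

A face of $\Gamma(K)$ which is not in $\Lambda(K)$ is a disconnected family covering $[n]$. Each of its components is a non-face, so there are exactly two of them. For each partition $\{I,J\}$ of $[n]$ into two non-faces, let $\Delta_{I,J}$ be the simplex on the minimal non-faces contained in $I$ or in $J$. Then $\Gamma(K)$ is the union of $\Lambda(K)$ and these simplices, and two distinct such simplices meet inside $\Lambda(K)$. The vertices of $\Delta_{I,J}$ are the minimal non-faces of $K_{I}\ast K_{J}$, so $\Delta_{I,J}\cap\Lambda(K)=\Lambda(K_{I}\ast K_{J})$.

Thus, up to homotopy, $|\Gamma(K)|$ is obtained from $|\Lambda(K)|$ by attaching cones along the inclusions $|\Lambda(K_{I}\ast K_{J})|\to|\Lambda(K)|$. By the nerve theorem, such an inclusion is equivalent to $B(K_{I}\ast K_{J})\to B(K)$. Passing to complements in $S$ shows that this is dual to $\iota_{I,J}$. So the attaching maps are stably null homotopic, and~(e) follows.
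\end{proof}

\section{Consequences of the criterion III: realizing obstructions}\label{sec:realize}

We finish by constructing complexes with a single prescribed obstruction. The closest earlier example is the Golod complex of Iriye and Yano~\cite{IY}, whose moment-angle complex is not a suspension.

\begin{lemma}\label{hemispheres}
Let $f\colon S^{r}\to S^{d}$ be an essential map, where $r,d\geq1$. There are simplicial complexes $C\subseteq P$ on the same vertex set $V$ such that $|C|\to|P|$ is equivalent to $f$, and such that $|C_{W}|\to|P_{W}|$ is null homotopic for every nonempty proper subset $W\subset V$.
\end{lemma}

\begin{proof}
Choose a fine triangulation $C$ of $S^{r}$, with vertex set $V$. For each $v\in V$ choose $p_{v}\in\R^{d+1}$ close to $f(v)$. We may arrange that any $d+1$ or fewer of the $p_{v}$ are linearly independent, and that $f$ maps every simplex containing $v$ into the open hemisphere $H_{v}=\{z\in S^{d}\mid\langle p_{v},z\rangle>0\}$. Since $f$ is essential it is onto, so the $H_{v}$ cover $S^{d}$. Let $P$ be the nerve of this cover. Then $C\subseteq P$.

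Nonempty intersections of open hemispheres are contractible. By the nerve theorem, the map $\kappa\colon S^{d}\to|P|$ with coordinates proportional to $\max\{0,\langle p_{v},z\rangle\}$ is a homotopy equivalence. By Lemma~\ref{support}, $\kappa\circ f$ is homotopic to the inclusion of $|C|$.

Let $W$ be a nonempty proper subset of $V$. Suppose first that the $H_{v}$ with $v\in W$ cover $S^{d}$. Then the corresponding map $S^{d}\to|P_{W}|$ is also a homotopy equivalence, and its composite into $|P|$ is homotopic to $\kappa$. So $|P_{W}|\to|P|$ is a homotopy equivalence. Since $|C_{W}|$ misses a point of the sphere $|C|$, it is null homotopic in $|P|$, and hence in $|P_{W}|$.

Otherwise there is a $z\in S^{d}$ with $\langle p_{v},z\rangle\leq0$ for all $v\in W$. The vectors for which equality holds lie in a hyperplane, so there are at most $d$ of them and they are linearly independent. We may therefore perturb $z$ to make all the inequalities strict. Then $-z\in\bigcap_{v\in W}H_{v}$, so $P_{W}$ is a simplex and the inclusion is again null homotopic.
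\end{proof}

\begin{theorem}\label{realize}
Let $f\colon S^{r}\to S^{d}$ be an essential map, where $r,d\geq1$. There is a simplicial complex $K$ without three pairwise disjoint non-faces such that one of the maps $\iota_{I,J}$ is equivalent to $\Sigma^{2}f$ and, apart from $\iota_{J,I}$, all the others are null homotopic. In particular, $\ZK$ is a co-$H$-space if and only if $f$ is stably null homotopic.
\end{theorem}

\begin{proof}
Take $C\subseteq P$ as in Lemma~\ref{hemispheres}. Let $K$ be the complex on $V\sqcup\{a,b,c\}$ whose non-faces are the sets containing one of
\[\{b,c\},\qquad\{a\}\cup M\ \text{ with }M\notin P,\qquad\{a,b\}\cup M\ \text{ with }M\notin C,\]
where $M\subseteq V$. Every non-face contains $a$ or $\{b,c\}$, so no three are pairwise disjoint.

The target of $\iota_{I,J}$ is contractible unless both $I$ and $J$ are non-faces. In that case, after interchanging them if necessary, $I=\{a\}\cup W$ for a nonempty $W\subseteq V$, and $\{b,c\}\subseteq J$. If $J$ meets $V$ then $K_{J}$ is a cone. So we may assume that $J=\{b,c\}$. Write $\Delta^{W}$ for the simplex on $W$. Then
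\[K_{I}=\Delta^{W}\cup(a\ast P_{W}),\]
and we put $K'=\Delta^{W}\cup(a\ast C_{W})$. We have
\[K_{I\cup J}=(c\ast K_{I})\cup(b\ast K'),\qquad K_{I}\ast K_{J}=(c\ast K_{I})\cup(b\ast K_{I}).\]
Collapsing $c\ast K_{I}$ identifies $\iota_{I,J}$ with the suspension of $|K'|\to|K_{I}|$. Collapsing $\Delta^{W}$ identifies that inclusion with the suspension of $|C_{W}|\to|P_{W}|$. By Lemma~\ref{hemispheres}, $\iota_{I,J}$ is equivalent to $\Sigma^{2}f$ if $W=V$, and is null homotopic otherwise. The last assertion follows from Corollary~\ref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{differ}]
In Toda's notation, let $f=\sigma_{9}\circ\nu_{16}\in\pi_{19}(S^{9})$. By~\cite[Chapter~VII]{Toda}, $\Sigma^{2}f=\sigma_{11}\circ\nu_{18}$ has order two in $\pi_{21}(S^{11})$, while $\Sigma^{3}f=0$. Let $K$ be the complex given by Theorem~\ref{realize}. Then $\ZK$ is a co-$H$-space. By Theorem~\ref{stable}, \eqref{split} holds whenever every $X_{i}$ is a co-$H$-space.

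If $\RZ$ were a co-$H$-space, Corollary~\ref{joins} would give $\Sigma^{2}f=0$. If $(C\R P^{\infty},\R P^{\infty})^{K}$ were a co-$H$-space, Corollary~\ref{joins} and Lemma~\ref{lannes} would show that $\Sigma^{2}f$ vanishes after completion at $2$. Both conclusions are false.
\end{proof}

\begin{thebibliography}{BBCG}

\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F.R. Cohen and S. Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

\bibitem[BG1]{BG1} P. Beben and J. Grbi\'{c}, \emph{Configuration spaces and polyhedral products}, Adv. Math. \textbf{314} (2017), 378--425.

\bibitem[BG2]{BG2} P. Beben and J. Grbi\'{c}, \emph{$\frac{n}{3}$-neighbourly moment-angle complexes and their unstable splittings}, arXiv:1510.05283.

\bibitem[B]{B} A. Berglund, \emph{Poincar\'{e} series of monomial rings}, J. Algebra \textbf{295} (2006), 211--230.

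\bibitem[BCD]{BCD} B. Briggs, T. Chau and A. De Stefani, \emph{Golod ideals in combinatorial commutative algebra}, arXiv:2605.19973.

\bibitem[BP]{BP} V.M. Buchstaber and T.E. Panov, \emph{Toric topology}, Math. Surveys Monogr. \textbf{204}, Amer. Math. Soc., 2015.

\bibitem[D]{D} N. Dobrinskaya, \emph{Loops on polyhedral products and diagonal arrangements}, arXiv:0901.2871.

\bibitem[G]{G} T. Ganea, \emph{Cogroups and suspensions}, Invent. Math. \textbf{9} (1970), 185--197.

\bibitem[GPW]{GPW} V. Gasharov, I. Peeva and V. Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999), 521--532.

\bibitem[GT]{GT} J. Grbi\'{c} and S. Theriault, \emph{The homotopy type of the polyhedral product for shifted complexes}, Adv. Math. \textbf{245} (2013), 690--715.

\bibitem[GW]{GW} V. Gruji\'{c} and V. Welker, \emph{Moment-angle complexes of pairs $(D^{n},S^{n-1})$ and simplicial complexes with vertex-decomposable duals}, Monatsh. Math. \textbf{176} (2015), 255--273.

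\bibitem[HH]{HH} J. Herzog and C. Huneke, \emph{Ordinary and symbolic powers are Golod}, Adv. Math. \textbf{246} (2013), 89--99.

\bibitem[HM]{HM} J. Herzog and R. Ahangari Maleki, \emph{Koszul cycles and Golod rings}, Manuscripta Math. \textbf{157} (2018), 483--495.

\bibitem[IK1]{IK1} K. Iriye and D. Kishimoto, \emph{Decompositions of polyhedral products for shifted complexes}, Adv. Math. \textbf{245} (2013), 716--736.

\bibitem[IK2]{IK2} K. Iriye and D. Kishimoto, \emph{Fat-wedge filtration and decomposition of polyhedral products}, Kyoto J. Math. \textbf{59} (2019), 1--51. Numbering follows arXiv:1412.4866.

\bibitem[IY]{IY} K. Iriye and T. Yano, \emph{A Golod complex with non-suspension moment-angle complex}, arXiv:1601.03472.

\bibitem[L]{L} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'{e}lien \'{e}l\'{e}mentaire}, Publ. Math. IH\'{E}S \textbf{75} (1992), 135--244.

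\bibitem[MP]{MP} J.P. May and K. Ponto, \emph{More concise algebraic topology}, Univ. of Chicago Press, 2012.

\bibitem[S]{S} L. Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, Univ. of Chicago Press, 1994.

\bibitem[To]{Toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies \textbf{49}, Princeton Univ. Press, 1962.

\bibitem[Tr]{T} V. Tril, \emph{On the connection between coordinate and diagonal arrangement complements}, arXiv:2409.18001.

\bibitem[ZZ]{ZZ} G.M. Ziegler and R.T. \v{Z}ivaljevi\'{c}, \emph{Homotopy types of subspace arrangements via diagrams of spaces}, Math. Ann. \textbf{295} (1993), 527--548.

\end{thebibliography}

\end{document}
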